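\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large\bf Constraining the Modified Chaplygin Gas\\[2mm]
from Below with Old Pulsars}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the modified Chaplygin gas, $p=A\rho-B/\rho^{\alpha}$, as a unified
dark fluid in the field of a neutron star. The strongest published limit on
its linear term is the upper bound $A<10^{-8}$. Here we obtain a lower bound.
Shocks cannot heat this fluid, so a star can trap it by gravity alone. We
prove, without symmetry and for every stable value of $\alpha$, that a star
of dynamical frequency $\omega$ can hold at rest a mass of at most about
$4.3A^{3/2}c^3/(G\omega)$, and we extend the inequality to time-dependent
flows with shocks. The survival of the pulsars in the bulge cluster NGC 6522
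then requires $A\geq5\times10^{-8}$. The two bounds leave no allowed pair
$(A,\alpha)$, either near the $\Lambda$CDM point or at large $\alpha$. This
conclusion is conditional on three physical assumptions: capture at the
Bondi--Hoyle rate, dissipation of supersonic motion within about $10^6$
dynamical times, and classical collapse with the equation of state unchanged.
If the captured fluid is instead stored in a thin disc with viscosity
parameter $\beta$, what survives is $A<5\times10^{-18}/\beta$.
\end{abstract}

\noindent PACS: 98.80.-k, 95.35.+d, 95.36.+x, 97.60.Jd

\section{Introduction}

Distant supernovae~\cite{riess} and the microwave background~\cite{wmap}
indicate that the cosmic expansion is accelerating and that baryons make up
little of the total density. The remainder is usually divided into cold dark
matter and a cosmological constant. Scalar fields and modifications of
gravity are among the alternatives~\cite{copeland}.

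A more economical proposal is that one fluid plays both dark roles. Its
prototype is the Chaplygin gas~\cite{cg}, which was extended to the
generalized Chaplygin gas (GCG)~\cite{gcg} and then to the modified Chaplygin
gas (MCG)~\cite{ben},
\begin{equation}\label{eos}
p=A\rho-\frac{B}{\rho^{\alpha}} .
\end{equation}
The GCG is the case $A=0$.

Panigrahi, Paul and Chatterjee~\cite{ppc} constrained eq.~(\ref{eos}) with
Hubble, baryon acoustic oscillation and CMB shift data. At $95.4\%$ confidence
they found $-0.1166<A<0.1417$ and $-0.307<\alpha<1.585$. A further contour,
drawn at $\alpha=0.05$, gave $-0.0649<A<-0.0319$. Tests involving
perturbations are much more restrictive. The CMB anisotropies limit $A$ to
order $10^{-3}$~\cite{xu}, and the matter power spectrum gives
$|A|<10^{-6}$~\cite{fabris}. The strongest limit known to us is that of
Avelino and Ferreira~\cite{af}. They required the Jeans length to fit inside
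the haloes of spiral galaxies and obtained
\begin{equation}\label{upper}
A<10^{-8}.
\end{equation}

These tests leave three possibilities. The first is a neighbourhood of
$A=\alpha=0$, with $|\alpha|\lesssim10^{-5}$~\cite{sand}, where the background
and the linear perturbations approach those of $\Lambda$CDM. The second is a
branch at large $\alpha$~\cite{gorini,fabris,elzant}. The third is that
nonlinear clustering invalidates the linear bounds on
$\alpha$~\cite{abl,aee,he}. In all three, the haloes consist of a perfect
fluid with very little pressure. Cluster mergers are evidence against
collisional dark matter~\cite{bullet}, but we know of no lower limit on $A$
derived from them. The purpose of this work is to obtain such a limit, large
enough to conflict with eq.~(\ref{upper}).

Three earlier lines of work are close to ours. Goldman and
Nussinov~\cite{gn} introduced the argument that dark matter collected by a
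neutron star may collapse and destroy it. Their capture mechanism is
scattering on nucleons, which the MCG lacks. Smerechynskyi, Tsizh and
Novosyadlyj~\cite{stn} derived lower limits on the sound speed of dark energy
from static models of white dwarfs and neutron stars. We do not assume a
static state, and we count only the fluid that a moving star has had time to
collect. Sawicki, Marra and Valkenburg~\cite{smv} showed that irrotational
dark matter forms black holes in haloes. We allow vorticity.

Sec.~2 sets out the equations. Sec.~3 proves the inequalities for the trapped
fluid. Sec.~4 states the astrophysical assumptions and derives the
constraints, and sec.~5 discusses their scope. No simulation or numerical fit
is performed here.

\section{Field Equations}

We set $c=1$, keep $G$, and take $B>0$, $A>-1$ and $\alpha>-1$. The MCG is a
barotropic perfect fluid coupled to other matter only through gravity. In a
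FRW universe its conservation law gives
\begin{equation}
\rho=\left[\rho_*^{1+\alpha}+C(1+z)^{3(1+\alpha)(1+A)}\right]^{\frac1{1+\alpha}},
\qquad \rho_*=\left(\frac{B}{1+A}\right)^{\frac1{1+\alpha}} .
\end{equation}
A matter-like past requires $C>0$. Hence $\rho>\rho_*$, and $\rho_*$ is below
the present mean density, so that $\rho_*<10^{-26}\,{\rm kg\,m^{-3}}$.

The squared sound speed is
\begin{equation}\label{vs}
v_s^2=A+\alpha(1+A)\left(\frac{\rho_*}{\rho}\right)^{1+\alpha}.
\end{equation}
It is monotonic in $\rho$. It is therefore non-negative for all
$\rho\geq\rho_*$ exactly when
\begin{equation}\label{stable}
A\geq0,\qquad \alpha\geq-\frac{A}{1+A}.
\end{equation}
Otherwise there are densities at which perturbations grow at a rate
proportional to the wavenumber, and the initial value problem is ill posed.
This applies to the negative range of $A$ favoured in~\cite{ppc}. We work in
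the stable domain (\ref{stable}) and place no upper limit on $\alpha$.

Put $\varrho=\rho-\rho_*$ and $P=p+\rho_*$. This splits off a vacuum term,
whose gravity is negligible near a star. We have
\begin{equation}
P=A\varrho+P_0\left[1-\left(\frac{\rho_*}{\rho}\right)^{\alpha}\right],
\qquad P_0=(1+A)\rho_* .
\end{equation}
In the stable domain $P$ is a non-decreasing function of $\varrho$ that
vanishes at $\varrho=0$, so
\begin{equation}\label{Pbound}
0\leq P\leq A\varrho+P_0 .
\end{equation}
For small $A$, $P_0<10^{-9}$\,Pa. The parameter $\alpha$ does not appear in
eq.~(\ref{Pbound}), and this is why our bounds will not depend on it.

Next consider a shock, in the frame where it is at rest and the flow is
normal to it. The energy flux $F=(\rho+p)v/(1-v^2)$ and the momentum flux
$Fv+p$ are continuous. Since $\rho+p=F(1/v-v)$, it follows that
$p_2-p_1=F(v_1-v_2)$ and $\rho_2-\rho_1=F(1/v_2-1/v_1)$. Dividing gives the
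known relation~\cite{ll}
\begin{equation}\label{shock}
v_1v_2=\frac{p_2-p_1}{\rho_2-\rho_1}.
\end{equation}
The right side is an average of $v_s^2$ and tends to $A$ at high density. A
strong shock thus removes nearly all the normal velocity. The lost kinetic
energy is added to $\rho$, where it produces almost no pressure. The MCG
behaves like a gas that cools instantly, although it emits nothing.

We now place the fluid in the field $\Phi(r)$ of a spherical star of mass
$M_s$ and radius $R_s$. We suppose that the stellar density does not increase
outwards and that $|\Phi|\leq1/2$. With $\omega^2=GM_s/R_s^3$,
\begin{equation}\label{w}
r\Phi'\geq\omega^2r^2\quad(r\leq R_s),\qquad
r\Phi'=\frac{GM_s}{r}\quad(r\geq R_s).
\end{equation}
Inside a sphere of radius $R$ centred on the star we use the Newtonian
equations
\begin{align}
\partial_t\varrho+\nabla\cdot(\varrho{\bf v})&=0,\label{cont}\\
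\partial_t(\varrho{\bf v})+\nabla\cdot(\varrho{\bf v}\otimes{\bf v})+\nabla P
&=-\varrho\nabla(\Phi+\phi),\label{mom}
\end{align}
where $\phi({\bf x})=-G\int\varrho({\bf y})|{\bf x}-{\bf y}|^{-1}d^3y$. Volume
integrals of the fluid are taken over this sphere. The flow may contain
shocks, may cross the boundary and need have no symmetry.

The trapped mass will be about $10^{-9}M_s$. We therefore neglect the response
of the star and the gravity of the fluid outside the sphere. We also neglect
the stellar spin. The threshold found below is set by the tidal field within
about ten metres of the centre, where a local Newtonian description is
accurate. In general relativity the central tidal constant is
$\frac{4\pi G}{3}(\rho_c+3p_c)\geq\omega^2$, with $\rho_c$ and $p_c$ the central
density and pressure of the star. Eq.~(\ref{w}) thus understates the
confinement there.

\section{Dynamics of the Trapped Fluid}

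Define
\begin{gather}
M=\int\varrho\,dV,\qquad K=\frac12\int\varrho v^2dV,\qquad
Q=\int\varrho\,{\bf x}\cdot{\bf v}\,dV,\nonumber\\
U=\int\varrho\,r\Phi'\,dV,\qquad W=-\frac12\int\varrho\,\phi\,dV .
\end{gather}
Take the scalar product of eq.~(\ref{mom}) with ${\bf x}$ and integrate.
Symmetrizing the double integral gives
$\int\varrho\,{\bf x}\cdot\nabla\phi\,dV=W$, and hence
\begin{equation}
\dot Q=2K+3\int P\,dV-U-W-R\oint(P+\varrho v_r^2)\,dS .
\end{equation}
This identity holds in the presence of shocks, because they conserve
momentum. The surface integral is non-negative whether the fluid enters or
leaves. By eq.~(\ref{Pbound}),
\begin{equation}\label{virial}
2K\geq U+W-3AM-4\pi R^3P_0+\dot Q .
\end{equation}

Spreading the fluid increases $U$, and concentrating it increases $W$. To
bound their sum we compare with a uniform ball, a standard device for Coulomb
energies~\cite{ln}. Choose a mass $m\leq M$ and define
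\begin{equation}\label{u}
u=\left(\frac{G\omega m}{2}\right)^{1/3},\qquad b=\frac{u}{\omega},
\qquad\hbox{subject to}\quad 3u^2\leq\frac{GM_s}{R}.
\end{equation}
Let $\varrho_b$ be the uniform ball of mass $m$ and radius $b$ centred on the
star. Since $Gm=2\omega^2b^3$, its self-energy is $W_b=\frac65mu^2$. Its
potential is $-\psi$, where
\begin{equation}
\psi=3u^2-\omega^2r^2\quad(r\leq b),\qquad
\psi=\frac{2u^3}{\omega r}\quad(r\geq b).
\end{equation}
The self-energy of $\varrho-\varrho_b$ is the integral of its squared field
divided by $8\pi G$, and so is non-negative. Expanding it gives
\begin{equation}\label{coul}
W\geq\int\varrho\,\psi\,dV-W_b .
\end{equation}

We claim that $r\Phi'+\psi\geq3u^2$ throughout the sphere. Inside the star
and for $r\leq b$, this follows at once from eq.~(\ref{w}). Inside the star
and for $r\geq b$, it is the arithmetic--geometric mean inequality applied to
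$\omega^2r^2$, $u^3/\omega r$ and $u^3/\omega r$. Outside the star,
$r\Phi'\geq GM_s/R\geq3u^2$. Adding $U$ to eq.~(\ref{coul}) now yields
\begin{equation}\label{lemma}
U+W\geq3u^2M-\frac65u^2m\geq\frac95u^2M .
\end{equation}
The constant is optimal, since equality holds for $\varrho=\varrho_b$ inside a
uniform star. Eqs.~(\ref{virial}) and (\ref{lemma}) give
\begin{equation}\label{kin}
2K\geq\left(\frac95u^2-3A\right)M-4\pi R^3P_0+\dot Q .
\end{equation}

For a fluid at rest, $K=Q=0$, so that $u^2\leq\frac53A+20\pi R^3P_0/(9M)$ for
every permitted $m$. The last term is below $10^{-21}$ in our main
application. Dropping it, and taking $5A<GM_s/R$, we find that \emph{the mass
of MCG at rest in the sphere cannot exceed}
\begin{equation}\label{mmax}
M_{\max}=\frac{2}{G\omega}\left(\frac{5A}{3}\right)^{3/2}
\simeq4.3\,\frac{A^{3/2}}{G\omega},
\end{equation}
\emph{whatever the value of $\alpha$.} This is an analogue of the limiting
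mass of an isothermal sphere~\cite{bonnor}, with the stellar field in place
of an external pressure.

\medskip

A larger mass has to be supported by motion, and fresh infall can supply that
motion. We must therefore bound the energy available. Let $\varrho_\infty$ be a
fixed ambient density and put
\begin{equation}
\Pi(\varrho)=\varrho\int_{\varrho_\infty}^{\varrho}
\frac{P(s)-P(\varrho_\infty)}{s^2}\,ds,\qquad
E=K+\int(\Pi+\varrho\Phi)\,dV-W .
\end{equation}
Here $\Pi\geq0$ because $P$ is non-decreasing, and
$\varrho\Pi'-\Pi=P-P(\varrho_\infty)$. Eqs.~(\ref{cont}) and (\ref{mom}) give
the usual energy balance
\begin{equation}\label{energy}
\dot E=L-D,\qquad
L=-\oint\varrho v_r\left(\frac{v^2}{2}+\Pi'+\Phi+\phi\right)dS,
\end{equation}
where $D\geq0$ is the power dissipated in shocks.

Consider the flow on $0\leq t\leq T$, and let $I=[T-\Delta,T]$. Let $M_+$ be
the largest value of $M$ on $[0,T]$ and $M_-$ its smallest value on $I$. Put
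$q=M_+/M_-$ and choose $m\leq M_-$ as in eq.~(\ref{u}). We impose three
conditions.
\begin{enumerate}
\item[(a)] The net mechanical energy supplied is moderate:
$E(0)+\int_0^tL\,dt'\leq M_+/4$ for all $t\leq T$.
\item[(b)] Motion in excess of the speed $\sqrt A$ is dissipated on some time
scale $\tau$:
\begin{equation}\label{diss}
\int_IK\,dt\leq\frac A2\int_IM\,dt+\tau\int_ID\,dt .
\end{equation}
\item[(c)] The fluid does not collapse: $W\leq M_+/4$ for all $t\leq T$.
\end{enumerate}
Condition (c) is very weak. For a uniform ball of mass $M_+$ it fails only
within $1.2$ Schwarzschild radii.

Integrate eq.~(\ref{energy}) and use (a), (c), $\Pi\geq0$ and $|\Phi|\leq1/2$.
For every $t\leq T$,
\begin{equation}\label{budget}
K(t)+\int_0^tD\,dt'\leq\frac{M_+}{4}+\frac{M_+}{2}+\frac{M_+}{4}=M_+ .
\end{equation}
The Cauchy--Schwarz inequality then gives
$|Q|\leq R\sqrt{2KM}\leq\sqrt2RM_+$. Integrating eq.~(\ref{kin}) over $I$,
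\begin{equation}\label{kinint}
2\int_IK\,dt\geq\left(\frac95u^2-3A\right)\int_IM\,dt
-4\pi R^3P_0\Delta-2\sqrt2RM_+ .
\end{equation}
So far (b) has not been used. By (b) and eq.~(\ref{budget}), the left side is
at most $A\int_IM\,dt+2\tau M_+$. Therefore
\begin{equation}
\left(\frac95u^2-4A\right)\int_IM\,dt\leq2M_+(\tau+\sqrt2R)+4\pi R^3P_0\Delta .
\end{equation}
Divide by $4\int_IM\,dt$, which is at least $4M_-\Delta$. We conclude that
\emph{every flow satisfying} (a), (b) \emph{and} (c) \emph{obeys}
\begin{equation}\label{main}
\boxed{\;A\geq A_0-\frac{q(\tau+\sqrt2R)}{2\Delta}-\frac{\pi R^3P_0}{m},
\qquad A_0=\frac{9}{20}\left(\frac{G\omega m}{2}\right)^{2/3}.\;}
\end{equation}
If $A$ is smaller and (a) and (b) hold, the fluid must collapse before the
time $T$.

\medskip

Condition (b) can fail if the fluid forms a cold disc, which may rotate
supersonically without shocks. We treat this case in the standard thin-disc
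model~\cite{ss,lbp}. Let $\sigma(j,t)\,dj$ be the mass with specific angular
momentum between $j$ and $j+dj$. Let ${\cal G}$ be the torque and $S\geq0$ the
feeding rate per unit $j$. Conservation of mass and angular momentum gives
\begin{equation}\label{disc}
\partial_t\sigma=\partial_j^2{\cal G}+S,\qquad {\cal G}(0,t)=0,\qquad
\dot M_c=\partial_j{\cal G}(0,t),
\end{equation}
where $M_c$ is the mass delivered to the centre. The disc is initially empty
and is fed only at $j\leq j_0$. Fluid that reaches some $j_1>j_0$ may be lost.

Suppose that the shear stress is at least $\beta A\varrho$, where $\beta$ is
the Shakura--Sunyaev parameter. The stress may otherwise vary freely. For
surface density $\Sigma$ we have $2\pi r^2\Sigma=\sigma r\,dj/dr$. On circular
orbits $j^2/r$ is proportional to the enclosed mass, so $r\,dj/dr\geq j/2$.
Hence
\begin{equation}\label{torque}
{\cal G}\geq2\pi r^2\beta A\Sigma\geq\lambda j\sigma,\qquad
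\lambda=\frac{\beta A}{2}.
\end{equation}
For a final time $t_f$ define
\begin{equation}
\chi(j,t)=\max\left\{\exp\left[-\frac{j}{\lambda(t_f-t)}\right]
-\frac{j}{j_1},\;0\right\}.
\end{equation}
The exponential is the absorption probability of Feller's
diffusion~\cite{feller}. Direct differentiation shows that the first entry in
braces is convex and is annihilated by $\partial_t+\lambda j\partial_j^2$. The
kink adds a positive delta function to $\partial_j^2\chi$. Thus
$\partial_j^2\chi\geq0$ and $\partial_t\chi+\lambda j\,\partial_j^2\chi\geq0$.
Also $\chi(0,t)=1$, and $\chi$ vanishes near $j_1$. Two integrations by parts,
followed by eq.~(\ref{torque}), give
\begin{equation}
\frac{d}{dt}\int\chi\sigma\,dj
=\int(\sigma\,\partial_t\chi+{\cal G}\,\partial_j^2\chi+\chi S)\,dj-\dot M_c
\geq\int\chi S\,dj-\dot M_c .
\end{equation}
The integral $\int\chi\sigma\,dj$ vanishes at $t=0$ and as $t\to t_f$, so
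$M_c(t_f)\geq\iint\chi S\,dj\,dt$. Keep only the fluid fed at least a time
$t_d$ before $t_f$. Then \emph{the disc delivers to the centre at least}
\begin{equation}\label{deliver}
M_c(t_f)\geq\left(e^{-j_0/\lambda t_d}-\frac{j_0}{j_1}\right)M_{\rm fed}(t_f-t_d),
\end{equation}
where $M_{\rm fed}(t)$ is the mass supplied up to time $t$.

\section{Observational Constraints on the EoS Parameters}

To apply these inequalities to a real star we need three physical assumptions.
We give the evidence for each, but we do not prove them.

\emph{Capture.} A star moving at speed $V$ through the fluid collects it at
the Bondi--Hoyle rate~\cite{bh}
\begin{equation}\label{rate}
\dot M=\frac{4\pi\epsilon\,(GM_s)^2\varrho_\infty}{(V^2+v_s^2)^{3/2}},
\qquad R_a=\frac{2GM_s}{V^2},
\end{equation}
where $R_a$ is the accretion radius. The cold accretion-line analysis gives
$1/2\leq\epsilon\leq1$. Ruffert~\cite{ruffert} simulated nearly isothermal
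flow onto absorbing spheres of radius $0.1R_a$ and $0.02R_a$. For Mach numbers
from $0.6$ to $10$ he found $\epsilon$ between $0.82$ and $2.54$. We take
$\epsilon=1/2$ and $R=R_a/10$.

A neutron star does not absorb the MCG, and we assume that shocks retain it
instead. An element that falls freely to $R$ becomes bound after losing one
eleventh of its kinetic energy. By eq.~(\ref{shock}), a strong shock removes
almost all of the normal part of that energy. We include condition (a) in this
assumption. The fluid crosses $r=R$ with energy per unit mass of magnitude at
most about $10^{-5}$, far below the allowed $1/4$.

\emph{Dissipation.} Condition (b) holds with $\tau\leq30$\,yr. Supersonic
isothermal turbulence is found to decay in about one crossing
time~\cite{turb}. The dynamical time here is about $400$\,s at $r=R$ and
$10^{-4}$\,s inside the star. We therefore allow dissipation more than $10^6$
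times slower than expected. The case of a long-lived disc is treated
separately in (iv) below.

\emph{Classical collapse.} Eq.~(\ref{eos}) and classical general relativity
remain valid during collapse, and a violation of (c) leaves a black hole that
keeps the collapsed mass. A black hole of mass $M_0$ consumes a neutron star
within about $10^6\,{\rm s}\,(10^{-10}M_\odot/M_0)$~\cite{bs}. This is less
than a Gyr once $M_0>10^{10}$\,kg, a mass that the star below captures in
about a week. A surviving pulsar must then satisfy (c).

\medskip

We use the globular cluster NGC 6522. It lies about $0.6$\,kpc from the
Galactic centre~\cite{possenti}, is more than $11$\,Gyr old~\cite{kerber}, and
contains at least six pulsars, all isolated~\cite{abbate}. We suppose that one
of these neutron stars dates from the early history of the cluster and has
spent $T=10$\,Gyr in the bulge. We take $M_s=1.4M_\odot$ and $R_s=13$\,km, so
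that $\omega=9.2\times10^3\,{\rm s^{-1}}$.

Dynamical models give a mass of $1.85\times10^{10}M_\odot$ in the central
$4.4\times2.8\times2.4\,{\rm kpc}^3$, of which about $17\%$ is
dark~\cite{portail}. This is a mean dark density of $4\,{\rm GeV\,cm^{-3}}$.
An earlier range of $9$--$30\%$~\cite{hooper} corresponds to
$2$--$7\,{\rm GeV\,cm^{-3}}$. We adopt the low end,
$\bar\varrho=2\,{\rm GeV\,cm^{-3}}=3.6\times10^{-21}\,{\rm kg\,m^{-3}}$.

At this density $y=\rho/\rho_*>3.5\times10^5$. Maximizing over $\alpha$ gives
$\alpha y^{-1-\alpha}\leq1/(ey\ln y)<8.3\times10^{-8}$. It suffices to consider
$A<10^{-7}$, and then eq.~(\ref{vs}) gives $v_s<130\,{\rm km\,s^{-1}}$ for every
$\alpha$. We allow rms speeds of $200\,{\rm km\,s^{-1}}$ for the cluster and
$250\,{\rm km\,s^{-1}}$ for the halo fluid. Adding the three in quadrature, we
adopt $\bar v=350\,{\rm km\,s^{-1}}$.

The halo need not be uniform. Let $\bar\varrho$ be the time average of the
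density along the orbit, and $\bar v^2$ the density-weighted average of
$V^2+v_s^2$. Since $x^{-3/2}$ is convex, Jensen's inequality applied to
eq.~(\ref{rate}) gives
\begin{equation}
\langle\dot M\rangle\geq\frac{4\pi\epsilon\,(GM_s)^2\bar\varrho}{\bar v^3}
=1.8\times10^4\,{\rm kg\,s^{-1}} .
\end{equation}
Take $\Delta=2$\,Gyr. For a constant mean rate $q=5/4$, and the mass captured
in the first $8$\,Gyr is at least $m=4.55\times10^{21}$\,kg. This gives
$u=112\,{\rm km\,s^{-1}}$ and $b=12$\,m. With $R=3.0\times10^8$\,m we have
$3u^2=0.06\,GM_s/R$, so the restriction in eq.~(\ref{u}) is met. The two terms
containing $R$ in eq.~(\ref{main}) are below $10^{-16}$ and $10^{-21}$. The
leading term is
\begin{equation}\label{A0}
A_0=6.3\times10^{-8}
\left(\frac{\epsilon}{0.5}\cdot\frac{\bar\varrho}{2\,{\rm GeV\,cm^{-3}}}\right)^{2/3}
\left(\frac{350\,{\rm km\,s^{-1}}}{\bar v}\right)^{2}.
\end{equation}

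The consequences are as follows.

(i) For $\tau\leq30$\,yr the dissipation term in eq.~(\ref{main}) is at most
$9.4\times10^{-9}$. Survival of the pulsar requires
\begin{equation}\label{lower}
A\geq5\times10^{-8}\qquad\hbox{for every stable value of }\alpha .
\end{equation}

(ii) Eq.~(\ref{lower}) contradicts eq.~(\ref{upper}). The latter was stated
for $0\leq\alpha\leq1$, but its derivation uses only $v_s^2\geq A$ in the halo.
This also holds for $\alpha>1$. For the negative values allowed by
eq.~(\ref{stable}) it holds up to the factor $1-(\rho_*/\rho)^{1+\alpha}$, which
is close to one in a halo. Hence no pair $(A,\alpha)$ in the stable domain
remains. The contradiction persists for $\tau$ up to $150$\,yr. Alternatively,
if $\tau$ is negligible, it persists for a captured mass fifteen times smaller
than ours. Both eq.~(\ref{upper}) and our inputs are estimates, so we attach
no confidence level to this exclusion.

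(iii) The exclusion of the GCG does not need eq.~(\ref{upper}) and has a much
larger margin. Suppose that only the fluid whose free orbits cross the star is
retained. Then $\epsilon\simeq R_s/R_a\simeq4\times10^{-6}$, and
$A_0=2.5\times10^{-11}$. For $\tau$ shorter than a week, eq.~(\ref{main}) still
gives $A>10^{-11}$. This excludes $A=0$ for all $\alpha\geq0$, including the
large-$\alpha$ branch.

(iv) Fluctuations of the wind, or a former binary companion, may give the
captured fluid a net angular momentum. Suppose that all of it enters a thin
disc. A bound element inside $R$ has
$j\leq j_0=\sqrt{2GM_sR}=3.4\times10^{14}\,{\rm m^2\,s^{-1}}$. We regard fluid
that spreads to $R_a$ as lost, so that $j_1=\sqrt{GM_sR_a}$ and
$j_0/j_1=0.447$. With $t_d=1$\,Gyr, the bracket in eq.~(\ref{deliver}) exceeds
$1/2$ whenever $\lambda t_d\geq20j_0$, and this holds for
$\beta A\geq5\times10^{-18}$. The centre then receives about
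$2\times10^{21}$\,kg or more within $8$\,Gyr.

We apply eq.~(\ref{main}) to a small sphere around this core, with $q<3$. We
now assume (a) and (b) only for the core, with $\tau\leq1$\,yr, or about
$10^{11}$ dynamical times. The result is $A>3\times10^{-8}$, which again
contradicts eq.~(\ref{upper}). A disc can therefore save the model only if
\begin{equation}\label{discbound}
A<\frac{5\times10^{-18}}{\beta}.
\end{equation}
For $\beta=10^{-4}$ this is $A<5\times10^{-14}$. It improves on
eq.~(\ref{upper}) for any $\beta>5\times10^{-10}$.

\section{Concluding Remarks}

Earlier tests asked whether the MCG has too much pressure to form structure.
We have asked whether it has enough pressure to avoid collapse inside a star.
Our findings are these.

(i) A star can hold at rest only the mass (\ref{mmax}). For a neutron star
this is $1.9\times10^{20}(A/10^{-8})^{3/2}$\,kg, whereas an old bulge pulsar is
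expected to capture more than $4\times10^{21}$\,kg.

(ii) Eq.~(\ref{kinint}) needs no assumption about dissipation. For
$A<10^{-8}$ it shows that the captured fluid avoids collapse only by
maintaining an rms speed of at least $140\,{\rm km\,s^{-1}}$, more than four
times its sound speed, over the last $2$\,Gyr.

(iii) Under the three assumptions of sec.~4, pulsars require
$A\geq5\times10^{-8}$ and galaxies require $A<10^{-8}$. The region left by
earlier work, including the neighbourhood of $A=\alpha=0$, is then empty.
Storage in a viscous disc leaves only the range (\ref{discbound}).

(iv) The lower bound uses no linear perturbation theory. It therefore applies
to the clustered models of~\cite{abl,aee,he}, provided that their haloes are
made of fluid through which the star passes. Clumps are allowed if they are
larger than $R_a$ and the star crosses many of them. The bound does not apply
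if the fluid is locked into compact objects that the star never meets.

(v) Eqs.~(\ref{main}) and (\ref{deliver}) are proved within the equations
stated. The exclusion drawn from them is conditional, and it takes
eq.~(\ref{eos}) literally up to densities of order $10^{36}\,{\rm kg\,m^{-3}}$.
A theory that stiffens earlier can escape it. So might Hawking evaporation of
a very small first black hole, which lies outside the classical model. On the
other hand, the proof of eq.~(\ref{main}) uses only eq.~(\ref{Pbound}) and the
monotonicity of $P$. Under the same assumptions, any barotropic replacement
for the MCG must reach $P/\varrho\gtrsim5\times10^{-8}$ at some density above
that of the halo.

Finally, nothing here conflicts with $\Lambda$CDM. Collisionless particles
pass through one another and leave the star, while a perfect fluid with the
same expansion history forms shocks and stays. Nor do we constrain models that
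use eq.~(\ref{eos}) only for the background, such as dark matter interacting
with vacuum energy~\cite{wang}. Background fits of the kind made in~\cite{ppc}
remain relevant to those models.

\end{document}
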